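\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{n-1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\st}{\,:\,}
\newcommand{\muhaus}[1]{\mathcal{H}^{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The optimal cone condition in Poincar\'e--Sobolev inequalities]{The optimal cone condition for extremal functions in Poincar\'e--Sobolev inequalities for functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; Secondary: 26B30, 26D15, 49Q10, 52A40}
\keywords{Poincar\'e--Sobolev inequality, sharp constant, extremal function, function of bounded variation, Lipschitz domain, Szeg\H{o}--Weinberger inequality, hemispherical transform}

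\begin{document}

\begin{abstract}
For \(\Omega \subset \R^n\) and \(q \in (0, \frac{n}{n-1})\), we study the sharp constant in
\[
  c \Bigl(\int_{\Omega} \abs{u}^\frac{n}{n-1}\Bigr)^{1-\frac{1}{n}} \le \int_{\Omega} \abs{Du},
\]
where \(u \in \BV(\Omega)\) and \(\int_{\Omega} \abs{u}^{q-1} u = 0\). We prove that it is achieved on every bounded Lipschitz domain that satisfies a cone condition with normalized solid angle \((2\omega_{n-1}/(n\omega_n))^n\), in particular on every bounded \(\mathcal{C}^1\) domain, and that this angle cannot be lowered. The proof rests on an optimal upper bound: for \(q = 1\) and \(q=\frac{1}{n-1}\), in every dimension, balls have the largest sharp constant among all open sets of finite measure.
\end{abstract}

\maketitle

\section{Introduction}

Let \(n \ge 2\), let \(\Omega \subset \R^n\) be a nonempty open set of finite measure and let \(q \in (0, \frac{n}{n-1})\). The quantity
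\[
  c^q_\Omega = \inf \Bigl\{\int_{\Omega} \abs{D u} \st u \in \BV(\Omega), \int_{\Omega} \abs{u}^{\frac{n}{n-1}} = 1 \text{ and } \int_{\Omega} \abs{u}^{q-1}u=0 \Bigr\}
\]
is the sharp constant in a Poincar\'e--Sobolev inequality. Two values of \(q\) are classical: \(q = 1\) amounts to subtracting from a function its average, and \(q = \frac{1}{n-1}\) to subtracting the closest constant in \(\mathrm{L}^{\frac{n}{n-1}}(\Omega)\). The problem is invariant under dilations, and minimizing sequences may concentrate at a point.

For \(q=1\), A.\thinspace Cianchi \cite{Cianchi} has determined the constant and extremal functions on a ball, and Zhu M. \cite{Zhu} has solved the minimization problem among functions that take two values. V.\thinspace Bouchez and J.\thinspace Van Schaftingen \cite[theorem 3]{BouchezVS} have proved that \(c^q_\Omega\) is achieved for every \(q\) when \(\Omega\) is a bounded domain of class \(\mathcal{C}^2\). They expand test functions around a boundary point of positive mean curvature to obtain
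\begin{equation}
\label{ineqHalfSpace}
  c^q_\Omega < 2^{-\frac{1}{n}} c^*_n,
\end{equation}
where \(c^*_n = n \omega_n^{1/n}\) is the isoperimetric constant and \(\omega_n\) is the volume of the unit ball \(B \subset \R^n\). For the corresponding problem in \(\mathrm{W}^{1,p}(\Omega)\) on smooth domains, we refer to P.\thinspace Gir\~ao and T.\thinspace Weth \cite{GiraoWeth} and to A.\thinspace V.\thinspace Demyanov and A.\thinspace I.\thinspace Nazarov \cite{DemyanovNazarov}. For a related quadratic inequality, R.\thinspace Benguria, C.\thinspace Vallejos and H.\thinspace Van Den Bosch \cite{BVV} have shown that corners can prevent the existence of extremal functions.

\bigbreak

We determine how sharp the corners of \(\Omega\) are allowed to be. Let \(\sigma\) be the uniform probability measure on \(\Sph\). For an open cone \(C\) with vertex at the origin we write \(\sigma(C) = \sigma(C \cap \Sph)\). Given \(a \in \partial \Omega\), let \(\tau_\Omega(a)\) be the supremum of \(\sigma(C)\) over the open cones \(C\) such that, for some \(\delta > 0\),
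\[
  x + z \in \Omega \qquad \text{whenever } x \in \Omega \cap B(a, \delta) \text{ and } z \in C \cap B(0, \delta).
\]
Thus \(\tau_\Omega = \frac{1}{2}\) if \(\partial \Omega\) is of class \(\mathcal{C}^1\), and \(\tau_\Omega(a)\) is the normalized solid angle of the tangent cone at \(a\) if \(\Omega\) is convex. We set
\[
  \gamma_n = \int_{\Sph} \abs{\xi_1} \, d\sigma(\xi) = \frac{2 \omega_{n-1}}{n \omega_n},
\]
and we note that \(\gamma_n^n < \frac{1}{2}\). Our main result is

\begin{theorem}
\label{theoremExistence}
Let \(n \ge 2\) and let \(\Omega \subset \R^n\) be a bounded Lipschitz domain. If \(\tau_\Omega(a) \ge \gamma_n^n\) for every \(a \in \partial \Omega\), then \(c^q_\Omega\) is achieved for every \(q \in (0, \frac{n}{n-1})\).
\end{theorem}

This covers all bounded \(\mathcal{C}^1\) domains, all convex polygons whose angles are at least \(\frac{8}{\pi}\) and, when \(n \ge 3\), all rectangular boxes. It also covers every bounded domain that is locally the epigraph of an \(L_n\)--Lipschitz function, where \(L_n\) is defined by \(\sigma(\{(x', x_n) \st x_n > L_n \abs{x'}\}) = \gamma_n^n\). One has \(L_2 = \cot \frac{4}{\pi}\), \(L_3 = 3/\sqrt{7}\), and \(L_n \sim \sqrt{\pi n/2}\) as \(n \to \infty\).

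The threshold is optimal in every dimension.

\begin{theorem}
\label{theoremNonexistence}
Let \(n \ge 2\). For every \(\tau \in (0, \gamma_n^n)\) there exists a bounded Lipschitz domain \(\Omega \subset \R^n\) such that \(\tau_\Omega \ge \tau\) on \(\partial \Omega\) and neither \(c^1_\Omega\) nor \(c^{\frac{1}{n-1}}_\Omega\) is achieved.
\end{theorem}

The domains that we construct also show that \(L_n\) cannot be increased.

\bigbreak

Behind these results lies the question of the best estimate that can replace \eqref{ineqHalfSpace}. Whether the disc maximizes \(c^1_\Omega\) has been asked by Zhu M. \cite[question 4.1]{Zhu} and by H.\thinspace Brezis and J.\thinspace Van Schaftingen \cite[problem 4]{BrezisVS}. L.\thinspace Esposito, V.\thinspace Ferone, B.\thinspace Kawohl, C.\thinspace Nitsch and C.\thinspace Trombetti \cite[corollary 1.2]{EFKNT} have proved that it does among \emph{convex planar} sets, by solving G.\thinspace P\'olya's problem on shortest bisecting curves. To our knowledge, the question has remained open for general planar sets and in higher dimensions. We answer it without any restriction.

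\begin{theorem}
\label{theoremBall}
Let \(n \ge 2\) and let \(\Omega \subset \R^n\) be a nonempty open set of finite measure. For every \(q \in (0, \frac{n}{n-1})\),
\[
  c^q_\Omega \le \gamma_n c^*_n = \frac{2 \omega_{n-1}}{\omega_n^{1-1/n}},
\]
and the inequality is strict unless \(\Omega\) coincides with a ball up to a null set. Equality holds if \(\Omega\) is a ball and \(q \in \{1, \frac{1}{n-1}\}\).
\end{theorem}

The same proof gives a counterpart for the total variation of the Szeg\H{o}--Weinberger inequality \cite{Weinberger}.

\begin{theorem}
\label{theoremSubcritical}
Let \(n \ge 2\) and \(r \in [1, \frac{n}{n-1}]\). Among open sets \(\Omega \subset \R^n\) of given finite measure, the quantity
\[
  \inf \Bigl\{\int_{\Omega} \abs{D u} \st u \in \BV(\Omega), \int_{\Omega} \abs{u}^{r} = 1 \text{ and } \int_{\Omega} u=0 \Bigr\}
\]
is maximized by balls, and only by sets that coincide with a ball up to a null set.
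\end{theorem}

To prove theorem~\ref{theoremBall} we cut \(\Omega\) by all the hyperplanes through one point. For centrally symmetric planar sets this idea goes back to P\'olya (see \cite{EFKNT}), and we choose the point as H.\thinspace F.\thinspace Weinberger does \cite{Weinberger}. Without symmetry the hyperplanes do not bisect \(\Omega\). The new ingredient is an inequality on the sphere (proposition~\ref{propositionSphere}), by which the resulting loss is always outweighed by the decrease of the mean area of the sections.

For an individual \(q \notin \{1, \frac{1}{n-1}\}\), we do not claim that the constants in theorems~\ref{theoremExistence} and \ref{theoremBall} are the best ones. We do not treat the case of manifolds, which is also studied in \cite{BouchezVS}.

\section{Preliminaries}

We write \(n' = \frac{n}{n-1}\), \(\norm{\cdot}_r\) for the norm of \(\mathrm{L}^r\), \(\abs{E}\) for the Lebesgue measure of \(E\), and \(P(E; \Omega) = \int_\Omega \abs{D \chi_E}\). The standard facts on \(\BV(\Omega)\) that we use (coarea formula, lower semicontinuity, and compactness and strict approximation on Lipschitz domains) can be found in \cite[chapter 3]{AFP}.

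All our upper estimates come from functions that take two values.

\begin{lemma}
\label{lemmaTwoValues}
If \(E \subset \Omega\) and \(0 < \abs{E} < \abs{\Omega}\), then for every \(q \in (0, n')\),
\[
  c^q_\Omega \le P(E; \Omega) \bigl(\abs{E}^{1-n} + \abs{\Omega \setminus E}^{1-n}\bigr)^\frac{1}{n}.
\]
\end{lemma}

\begin{proof}
We may assume that \(P(E;\Omega)<\infty\). There is \(\lambda \in (0,1)\) such that \(u = \chi_E - \lambda\) satisfies \(\int_\Omega \abs{u}^{q-1} u = 0\). By H\"older's inequality,
\(1 = (1-\lambda) + \lambda \le \norm{u}_{n'} (\abs{E}^{1-n} + \abs{\Omega \setminus E}^{1-n})^{1/n}\).
\end{proof}

The next lemma localizes the Brunn--Minkowski proof of the isoperimetric inequality in convex cones of P.-L.\thinspace Lions and F.\thinspace Pacella \cite{LionsPacella}.

\begin{lemma}
\label{lemmaCone}
Let \(\Omega\) be a bounded Lipschitz domain and let \(\zeta_1, \dotsc, \zeta_m \in \mathcal{C}^\infty_c(\R^n)\) be nonnegative, with \(\sum_i \zeta_i = 1\) on \(\Omega\). Assume that there are \(\delta > 0\) and open cones \(C_i\) with \(\sigma(C_i) \ge \tau > 0\) such that \((\Omega \cap \supp \zeta_i) + (C_i \cap B(0, \delta)) \subset \Omega\). Then, with \(A = \sup \sum_i \abs{\nabla \zeta_i}\), one has for every \(u \in \BV(\Omega)\)
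\[
  c^*_n \tau^\frac{1}{n} \norm{u}_{n'} \le \int_\Omega \abs{Du} + A \norm{u}_1.
\]
\end{lemma}

\begin{proof}
By strict approximation and Fatou's lemma, we can take \(u \in \mathcal{C}^\infty_c(\R^n)\). Let \(v = \zeta_i \abs{u}\), \(v_\varepsilon(x) = \sup_{B(x, \varepsilon)} v\) and \(E_t = \{x \in \Omega \st v(x) > t\}\). For \(t > 0\) and \(\varepsilon < \delta\), the set \(\{x \in \Omega \st v_\varepsilon(x) > t\}\) contains \(E_t + (C_i \cap B(0, \varepsilon))\). By the Brunn--Minkowski inequality its measure is at least \(\abs{E_t} + \varepsilon c^*_n \tau^{1/n} \abs{E_t}^{1/n'}\). Integrating in \(t\) and using Minkowski's inequality, we get
\[
  \int_\Omega \frac{v_\varepsilon - v}{\varepsilon} \ge c^*_n \tau^\frac{1}{n} \int_0^\infty \abs{E_t}^\frac{1}{n'} \, dt \ge c^*_n \tau^\frac{1}{n} \norm{v}_{n'}.
\]
As \(v\) is Lipschitz, the left-hand side tends to \(\int_\Omega \abs{\nabla v}\) as \(\varepsilon \to 0\). It remains to sum over \(i\).
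\end{proof}

On the sphere, integrals and norms are taken with respect to \(\sigma\). The sequence \((\gamma_n)\) is decreasing, \(\gamma_2 = \frac{2}{\pi}\) and \(\gamma_n \gamma_{n+1} = \frac{2}{\pi n}\), so that
\begin{equation}
\label{ineqGamma}
  \frac{2}{\pi n} \le \gamma_n^2 \le \frac{2}{\pi (n-1)}.
\end{equation}
For \(F \in \mathrm{L}^1(\Sph)\) we define
\[
  HF(\theta) = \int \sgn(\xi \cdot \theta) F(\xi) \, d\sigma(\xi), \qquad
  TF(\theta) = HF(\theta) - n \gamma_n\, \theta \cdot \int \xi F(\xi) \, d\sigma(\xi).
\]
By the Funk--Hecke formula, the hemispherical transform \(H\) annihilates spherical harmonics of even degree and multiplies those of odd degree \(k\) by \(m_k\), where \(m_1 = \gamma_n\) and \(m_{k+2} = -\frac{k}{k+n} m_k\) (see \cite[\S 3.4]{Groemer}). Hence \(TF\) is \(HF\) with its component of degree one removed. The operator \(T\) is symmetric and \(TF\) is always odd. We also set
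\[
  M = \sqrt{1 - n \gamma_n^2}, \qquad K(t) = \tfrac{2}{\pi} (\arcsin t - t), \qquad
  \mathcal{E}(\nu) = \iint K(\xi \cdot \eta) \, d\nu(\xi) \, d\nu(\eta).
\]

\begin{lemma}
\label{lemmaT}
For every \(F \in \mathrm{L}^1(\Sph)\),
\[
  \norm{TF}_2 \le \tfrac{\gamma_n}{n+1} \norm{F}_2, \quad
  \norm{TF}_\infty \le M \norm{F}_2, \quad
  \norm{TF}_2 \le M \norm{F}_1, \quad
  \norm{TF}_2^2 \le \mathcal{E}(F \sigma).
\]
\end{lemma}

\begin{proof}
The first inequality holds because \(\abs{m_k} \le \abs{m_3}\) for odd \(k \ge 3\). The next two hold because \(\xi \mapsto \sgn(\xi \cdot \theta) - n \gamma_n \xi \cdot \theta\) has norm \(M\) in \(\mathrm{L}^2\). Finally, \(\int \sgn(\xi \cdot \theta) \sgn(\eta \cdot \theta) \, d\sigma(\theta) = \frac{2}{\pi} \arcsin (\xi \cdot \eta)\), and therefore
\[
  \norm{TF}_2^2 = \norm{HF}_2^2 - n \gamma_n^2 \Bigl\lvert\int \xi F \, d\sigma\Bigr\rvert^2
  = \mathcal{E}(F\sigma) - \Bigl(n \gamma_n^2 - \frac{2}{\pi}\Bigr) \Bigl\lvert\int \xi F \, d\sigma\Bigr\rvert^2.
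\]
We conclude by \eqref{ineqGamma}.
\end{proof}

The Taylor coefficients of \(K\) are nonnegative and summable, so \(\mathcal{E}^{1/2}\) is a Hilbert seminorm on measures. Moreover \(K\) is bounded and nondecreasing. The rearrangement inequality of A.\thinspace Baernstein and B.\thinspace A.\thinspace Taylor \cite{BaernsteinTaylor} for such kernels states that for every integrable \(F \ge 0\),
\begin{equation}
\label{ineqRearrangement}
  \mathcal{E}(F \sigma) \le \mathcal{E}(F^* \sigma),
\end{equation}
where \(F^*\) is the nondecreasing function of \(\xi_1\) that is equimeasurable with \(F\).

\section{Extremal functions on Lipschitz domains}

\subsection{Existence by concentration-compactness}
We begin with a version for Lipschitz domains of the criterion in \cite[proposition 3.1]{BouchezVS}.

\begin{proposition}
\label{propositionSufficient}
Let \(\Omega\) be a bounded Lipschitz domain and let \(\tau \in (0,1)\) satisfy \(\tau < \tau_\Omega(a)\) for every \(a \in \partial \Omega\). If \(q \in (0,n')\) and \(c^q_\Omega < c^*_n \tau^{1/n}\), then \(c^q_\Omega\) is achieved.
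\end{proposition}

\begin{proof}
Set \(c = c^*_n \tau^{1/n}\). Since \(\overline{\Omega}\) is compact, lemma~\ref{lemmaCone} applies with a suitable partition of unity; around interior points we use the cone \(\R^n\). Let \((u_m)_{m \in \N}\) be a minimizing sequence. Up to a subsequence, it converges in \(\mathrm{L}^1(\Omega)\) and almost everywhere to some \(u \in \BV(\Omega)\). Since \(q < n'\), Vitali's theorem gives \(\int_\Omega \abs{u}^{q-1} u = 0\). By the Brezis--Lieb lemma \cite{BrezisLieb}, \(\norm{u_m - u}_{n'}\) tends to a number \(\ell\) such that \(\norm{u}_{n'}^{n'} + \ell^{n'} = 1\). In particular \(\norm{u}_{n'} + \ell \ge 1\).

Let \(t_k(s) = \max(-k, \min(s, k))\). By the coarea formula and lemma~\ref{lemmaCone},
\[
\begin{split}
  \int_\Omega \abs{Du_m} &= \int_\Omega \abs{D t_k(u_m)} + \int_\Omega \abs{D (u_m - t_k(u_m))}\\
  &\ge \int_\Omega \abs{D t_k(u_m)} + c \norm{u_m - t_k(u_m)}_{n'} - A \norm{u_m - t_k(u_m)}_1.
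\end{split}
\]
As \(t_k(u_m) \to t_k(u)\) in \(\mathrm{L}^{n'}(\Omega)\) when \(m \to \infty\), we obtain
\[
  c^q_\Omega \ge \int_\Omega \abs{D t_k(u)} + c \bigl(\ell - \norm{u - t_k(u)}_{n'}\bigr) - A \norm{u - t_k(u)}_1.
\]
Letting \(k \to \infty\) yields
\[
  c^q_\Omega \ge \int_\Omega \abs{Du} + c \ell \ge c^q_\Omega \norm{u}_{n'} + c \ell \ge c^q_\Omega + (c - c^q_\Omega) \ell.
\]
Hence \(\ell = 0\) and \(u\) is a minimizer.
\end{proof}

\subsection{An inequality on the sphere}
Define \(g \colon [-1, 1] \to [0,1]\) by \(g(\pm 1) = 0\) and
\[
  g(b) = \Bigl(\frac{(1+b)^{1-n} + (1-b)^{1-n}}{2}\Bigr)^{-\frac{1}{n}} \qquad \text{for } \abs{b}<1.
\]

\begin{proposition}
\label{propositionSphere}
Let \(n \ge 2\) and let \(f \ge 0\) satisfy \(\int f \, d\sigma = 1\) and \(\int \xi f \, d\sigma = 0\). Then
\[
  \int f^{1-\frac{1}{n}} \, d\sigma \le \min \Bigl( \int g(Hf) \, d\sigma, \; 1 - \int (Hf)^2 \, d\sigma \Bigr),
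\]
and the inequality is strict unless \(f = 1\) almost everywhere.
\end{proposition}

We shall argue by duality, starting from

\begin{lemma}
\label{lemmaMoments}
Let \(n \ge 3\), \(\norm{w}_2 \le 1\), \(\phi = Tw\), and \(z_k = \binom{n+2k-2}{2k} \int \phi^{2k} \, d\sigma\) for \(k \ge 1\). Then \(z_1 < \frac{3}{8}\) and \(\sum_{k \ge 1} z_k \le \frac{1}{2}\). If \(n = 3\), then \(\sum_{k \ge 1} z_k \le \frac{1}{4}\).
\end{lemma}

\begin{proof}
By lemma~\ref{lemmaT} and \eqref{ineqGamma},
\begin{equation}
\label{ineqz1}
  z_1 \le \frac{n(n-1)}{2} \frac{\gamma_n^2}{(n+1)^2} \le \frac{n}{\pi (n+1)^2} < \frac{3}{8}.
\end{equation}

Assume first that \(n \le 7\). The table below shows that \(n \gamma_n^2 \ge \frac{175}{256}\), that is, \(M \le \frac{9}{16}\). By lemma~\ref{lemmaT}, \(\int \phi^{2k} \, d\sigma \le (\frac{9}{16})^{2k-2} (\frac{\gamma_n}{n+1})^2\). Summing the binomial series, we get
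\[
\begin{split}
  \sum_{k \ge 1} z_k &\le \Bigl(\frac{16 \gamma_n}{9(n+1)}\Bigr)^2 \Bigl(\frac{(16/7)^{n-1} + (16/25)^{n-1}}{2} - 1\Bigr)\\
  &\le \frac{1}{2} \Bigl(\frac{16 \gamma_n}{9(n+1)}\Bigr)^2 \Bigl(\frac{16}{7}\Bigr)^{n-1} =: \rho_n,
\end{split}
\]
and the conclusion is read on the last line of the table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
  n & 3 & 4 & 5 & 6 & 7 \\ \hline
  \gamma_n & \frac{1}{2} & \frac{4}{3\pi} & \frac{3}{8} & \frac{16}{15 \pi} & \frac{5}{16} \\
  n\gamma_n^2 \ge & 0.75 & 0.72 & 0.70 & 0.69 & \frac{175}{256} \\
  \rho_n \le & 0.13 & 0.14 & 0.17 & 0.24 & 0.35
\end{array}
\]

From now on \(n \ge 8\). Let \(\nu_t\) be the uniform probability measure on the parallel \(\{\xi \in \Sph \st \xi_1 = t\}\), and let \(\psi(\xi) = \mathcal{E}(\nu_{\xi_1})^{1/2}\). The function \(\psi\) is even.

\emph{Step 1: comparison of \(\phi\) with \(\psi\).} Let \(F = \max(\phi, 0)^{2k-1}\). Since \(\phi\) is odd, \(F^*\) vanishes on \(\{\xi_1 < 0\}\). Moreover \(F^* \sigma = \int F^*(\xi) \nu_{\xi_1} \, d\sigma(\xi)\). We use in turn lemma~\ref{lemmaT}, \eqref{ineqRearrangement}, Minkowski's inequality for \(\mathcal{E}^{1/2}\), and H\"older's inequality on \(\{\xi_1 > 0\}\):
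\[
\begin{split}
  \frac{1}{2} \int \phi^{2k} \, d\sigma = \int w \, TF \, d\sigma &\le \mathcal{E}(F^* \sigma)^\frac{1}{2} \le \int F^* \psi \, d\sigma\\
  &\le \Bigl(\frac{1}{2} \int \phi^{2k} \, d\sigma\Bigr)^{1 - \frac{1}{2k}} \Bigl(\frac{1}{2} \int \psi^{2k} \, d\sigma\Bigr)^\frac{1}{2k}.
\end{split}
\]
Therefore \(\int \phi^{2k} \, d\sigma \le \int \psi^{2k} \, d\sigma\).

\emph{Step 2: pointwise estimate on \(\psi\).} Let \(v = \sqrt{1 - \xi_1^2}\). Two independent points with law \(\nu_{\xi_1}\) have inner product \(1 - 2 v^2 \sin^2 \frac{\vartheta}{2}\), where \(\vartheta \in (0, \pi)\) has a density proportional to \(\sin^{n-3} \vartheta\). We write \(\mathbf{E}\) for the expectation. Since \(\arcsin(1 - 2x^2) = \frac{\pi}{2} - 2 \arcsin x\) on \([0,1]\) and \(\mathbf{E} \sin^2 \frac{\vartheta}{2} = \frac{1}{2}\),
\[
  \psi^2 = G(v) := 1 - \frac{2}{\pi} + \frac{2}{\pi} v^2 - \frac{4}{\pi} \mathbf{E} \arcsin \Bigl(v \sin \frac{\vartheta}{2}\Bigr).
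\]
One has \(G(0) = 1 - \frac{2}{\pi}\) and \(G(1) = 0\), and \(G'\) is concave because \(\arcsin\) has nonnegative Taylor coefficients. By the symmetry \(\vartheta \mapsto \pi - \vartheta\),
\[
  \mathbf{E} \tan \frac{\vartheta}{2} = \mathbf{E} \frac{1}{\sin \vartheta} \le \Bigl(\mathbf{E} \frac{1}{\sin^2 \vartheta}\Bigr)^\frac{1}{2} = \Bigl(\frac{n-3}{n-4}\Bigr)^\frac{1}{2} \le 1 + \varepsilon, \qquad \varepsilon := \frac{1}{2(n-4)}.
\]
Hence \(G \in \mathcal{C}^1([0,1])\) and \(-G'(1) = \frac{4}{\pi} (\mathbf{E} \tan \frac{\vartheta}{2} - 1) \le \frac{4}{\pi} \varepsilon\). The function \(G(v)/(1-v) = -\int_0^1 G'(v + s(1-v)) \, ds\) is convex, and thus
\[
  G(v) \le \Bigl(1 - \frac{2}{\pi}\Bigr) (1-v)^2 + \frac{4}{\pi} \varepsilon v (1-v).
\]
The number \(\alpha = \frac{16}{25}\) satisfies \(\alpha^2 \ge 1 - \frac{2}{\pi}\) and \(2 \alpha \ge \frac{4}{\pi}\). With \(y = 1 - v\), we conclude that
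\[
  \psi \le \alpha y + \varepsilon (1 - y).
\]

\emph{Step 3: summation.} Under \(\sigma\), the variable \(y \in (0,1)\) has a density proportional to \(y^{-1/2} (1-y)^{n-2} (2-y)^{-1/2}\). Let \(Y\) have a density proportional to \(y^{-1/2} (1-y)^{n - 5/2}\). The ratio of the first density to the second is decreasing, and \(\alpha > \varepsilon\). By Chebyshev's inequality for monotone functions and the two previous steps,
\[
  \int \phi^{2k} \, d\sigma \le \mathbf{E} \bigl(\alpha Y + \varepsilon(1-Y)\bigr)^{2k}.
\]
Consequently \(z_k\) is at most the coefficient of \(\lambda^{2k}\) in the Taylor series of
\[
  \mathbf{E} \bigl((1 - \lambda \alpha) Y + (1 - \lambda \varepsilon)(1-Y)\bigr)^{1-n} = (1 - \lambda \alpha)^{-\frac{1}{2}} (1 - \lambda \varepsilon)^{-(n - \frac{3}{2})};
\]
this identity is Euler's beta integral. Since \(n \ge 8\), we have \(\varepsilon \le \frac{1}{6}\) and \((n - \frac{3}{2}) \varepsilon \le \frac{5}{6}\). The coefficients of \((1 - \lambda \varepsilon)^{-(n-3/2)}\) are therefore at most those of \((1 - \lambda/6)^{-5}\), and \(z_k \le \Theta_{2k}\), where
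\[
  \Theta(\lambda) = \sum_{j \ge 0} \Theta_j \lambda^j = \Bigl(1 - \frac{16 \lambda}{25}\Bigr)^{-\frac{1}{2}} \Bigl(1 - \frac{\lambda}{6}\Bigr)^{-5}.
\]
Now \(\Theta(1) = \frac{5}{3} (\frac{6}{5})^5 < 4.15\), \(\Theta(-1) = \frac{5}{\sqrt{41}} (\frac{6}{7})^5 < 0.37\) and \(\Theta_2 = \frac{96}{625} + \frac{4}{15} + \frac{5}{12} > 0.83\). Hence
\[
  \sum_{k \ge 2} z_k \le \frac{\Theta(1) + \Theta(-1)}{2} - 1 - \Theta_2 < 0.43,
\]
while \(z_1 \le \frac{8}{81 \pi} < 0.04\) by \eqref{ineqz1}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionSphere}]
Let \(b = Hf\) and \(\beta = \norm{b}_2\). By assumption \(\abs{b} \le 1\) and \(b = Tf\), so that \(\beta \le M\). If \(\beta = 0\), the statement is Jensen's inequality. Assume that \(\beta > 0\) and let \(\phi = Tb/\beta\), so that \(\int f \phi \, d\sigma = \beta\) and \(\abs{\phi} \le M\). For \(0 < \lambda < 1/M\), H\"older's inequality gives
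\begin{equation}
\label{ineqDuality}
  \Bigl(\int f^{1 - \frac{1}{n}} \, d\sigma\Bigr)^n \le (1 - \lambda \beta)^{n-1} Z(\lambda), \qquad Z(\lambda) = \int (1 - \lambda \phi)^{1-n} \, d\sigma.
\end{equation}
Since \(\phi\) is odd, \(Z(\lambda) = 1 + \sum_{k \ge 1} z_k \lambda^{2k}\), with \(z_k\) defined as in lemma~\ref{lemmaMoments}.

If \(n = 2\), we take \(\lambda = 3 \beta\). Then \(\abs{\lambda \phi} \le 3 M^2 < \frac{3}{5}\) and \(\norm{\phi}_2 \le \frac{2}{3\pi}\), whence
\[
  Z(\lambda) = \int \frac{d\sigma}{1 - \lambda^2 \phi^2} \le 1 + \frac{25}{16} \lambda^2 \norm{\phi}_2^2 \le 1 + \beta^2.
\]
The right-hand side of the inequality \eqref{ineqDuality} is at most \((1 - 3\beta^2)(1 + \beta^2) < (1 - \beta^2)^2\). If \(n = 3\), we take \(\lambda = 2 \beta \le 2M = 1\). Lemma~\ref{lemmaMoments} gives \(Z(\lambda) \le 1 + \beta^2\), and \((1 - 2\beta^2)^2 (1 + \beta^2) < (1 - \beta^2)^3\). In both cases \(\int f^{1-1/n} \, d\sigma < 1 - \beta^2\). This suffices, because \(g(b) \ge 1 - b^2\): indeed \(g(b)^2 = 1 - b^2\) if \(n = 2\), and \(g(b)^3 = (1-b^2)^2/(1+b^2)\) if \(n = 3\).

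Let now \(n \ge 4\). We first prove that
\begin{equation}
\label{ineqJensen}
  g(\beta) \le \min \Bigl(\int g(b) \, d\sigma,\; 1 - \beta^2\Bigr).
\end{equation}
For \(t = \tanh s\) with \(s > 0\), one has \(g(t)^{-n} = \cosh^{n-1}(s) \cosh ((n-1)s)\). The derivative of \(\log g(t)\) with respect to \(\log (1 - t^2)\) is thus
\[
  \mu(s) = \frac{n-1}{2n} \Bigl(1 + \frac{\tanh ((n-1) s)}{\tanh s}\Bigr).
\]
Both \(\mu(s)\) and \(\log(1 - t^2)\) decrease with \(s\), so \(\log g(t)\) is a convex function of \(\log(1 - t^2)\). Fixing henceforth \(s\) by \(\tanh s = \beta\), we deduce that
\begin{equation}
\label{ineqTangent}
  g(t) \ge g(\beta) \Bigl(\frac{1 - t^2}{1 - \beta^2}\Bigr)^{\mu(s)} \qquad \text{for every } t \in [-1, 1].
\end{equation}
We have \(\beta^2 \le M^2 \le 1 - \frac{2}{\pi} < \frac{3}{7}\), and \(M^2 < \frac{1}{3}\) if \(n = 4\). Therefore
\[
  \frac{\tanh ((n-1)s)}{\tanh s} \ge \frac{\tanh 3s}{\tanh s} = \frac{3 + \beta^2}{1 + 3 \beta^2} \ge \frac{n+1}{n-1},
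\]
which means that \(\mu(s) \ge 1\). Now \eqref{ineqJensen} follows from \eqref{ineqTangent}, by Jensen's inequality on the one hand and by taking \(t = 0\) on the other.

It remains to show that \(\int f^{1-1/n} \, d\sigma < g(\beta)\). Let \(p = 1 - \frac{1}{n} \ge \frac{3}{4}\), \(\lambda = \tanh (ns)\), and
\[
  m = \frac{(1 + \lambda)^p + (1 - \lambda)^p}{2} = \frac{\cosh ((n-1)s)}{\cosh^p (ns)}.
\]
Since \(1 - \lambda \beta = \cosh((n-1)s)/(\cosh (ns) \cosh s)\), we have \((1 - \lambda \beta)^{n-1} m^{-n} = g(\beta)^n\). In view of \eqref{ineqDuality}, it is enough to check that \(Z(\lambda) < m^{-n}\). All the nonconstant terms in the binomial expansion of \(m\) are negative, so that
\[
  n (1 - m) \ge \frac{p}{2} \lambda^2 + \frac{p(2-p)(3-p)}{24} \lambda^4 \ge \frac{3}{8} \lambda^2 + \frac{1}{16} \lambda^4.
\]
Using lemma~\ref{lemmaMoments} and \(0 < \lambda < 1\), we conclude that
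\[
  Z(\lambda) \le 1 + z_1 \lambda^2 + \bigl(\tfrac{1}{2} - z_1\bigr) \lambda^4 < 1 + \tfrac{3}{8} \lambda^2 + \tfrac{1}{8} \lambda^4 \le e^{n(1-m)} \le m^{-n}. \qedhere
\]
\end{proof}

\subsection{Upper estimate on the sharp constant}
Proposition~\ref{propositionSphere} gives the first assertion of theorem~\ref{theoremBall}.

\begin{proposition}
\label{propositionUpper}
Let \(\Omega \subset \R^n\) be a nonempty open set of finite measure and let \(q \in (0, n')\). Then \(c^q_\Omega \le \gamma_n c^*_n\), with strict inequality unless \(\Omega\) coincides with a ball up to a null set.
\end{proposition}

\begin{proof}
By scaling we assume that \(\abs{\Omega} = \omega_n\). The function \(a \mapsto \int_\Omega (\abs{x-a} - \abs{x}) \, dx\) is differentiable and tends to \(+\infty\) at infinity, by dominated convergence. Moving the origin to a minimum point, we get \(\int_\Omega x/\abs{x} \, dx = 0\). The function
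\[
  f(\xi) = n \int_0^\infty \chi_\Omega(t \xi) t^{n-1} \, dt
\]
then satisfies the assumptions of proposition~\ref{propositionSphere}. For \(\theta \in \Sph\), the set \(E_\theta = \{x \in \Omega \st x \cdot \theta > 0\}\) has measure \(\omega_n (1 + Hf(\theta))/2\) and relative perimeter \(\muhaus{n-1}(\Omega \cap \theta^\perp)\). Lemma~\ref{lemmaTwoValues} reads
\begin{equation}
\label{ineqCut}
  c^q_\Omega \, g(Hf(\theta)) \le \gamma_n c^*_n \frac{\muhaus{n-1}(\Omega \cap \theta^\perp)}{\omega_{n-1}};
\end{equation}
this is trivial when \(\abs{Hf(\theta)} = 1\). Using polar coordinates in \(\theta^\perp\) and averaging, we find
\begin{equation}
\label{ineqSections}
\begin{split}
  \int \frac{\muhaus{n-1}(\Omega \cap \theta^\perp)}{\omega_{n-1}} \, d\sigma(\theta) &= \int (n-1) \int_0^\infty \chi_\Omega(t \xi) t^{n-2} \, dt \, d\sigma(\xi)\\
  &\le \int f^{1 - \frac{1}{n}} \, d\sigma.
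\end{split}
\end{equation}
Indeed, since \(1/t\) is decreasing, for a given value of \(f(\xi)\) the inner integral is largest exactly when \(\{t > 0 \st t \xi \in \Omega\}\) is the interval \((0, f(\xi)^{1/n})\) up to a null set.

Integrating \eqref{ineqCut} and applying \eqref{ineqSections} and proposition~\ref{propositionSphere}, we obtain \(c^q_\Omega \le \gamma_n c^*_n\). In case of equality, \(f = 1\) almost everywhere and \eqref{ineqSections} is an equality, so that \(\Omega = B\) up to a null set.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremExistence}]
If \(\Omega\) is a ball, we choose \(\tau \in (\gamma_n^n, \frac{1}{2})\). Otherwise \(\Omega\), being Lipschitz, differs from every ball by a set of positive measure. Then \(c^q_\Omega < \gamma_n c^*_n\) by proposition~\ref{propositionUpper}, and we choose \(\tau < \gamma_n^n\) close to \(\gamma_n^n\). In both cases \(\tau < \tau_\Omega\) on \(\partial\Omega\) and \(c^q_\Omega < c^*_n \tau^{1/n}\), so that proposition~\ref{propositionSufficient} applies.
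\end{proof}

\section{Optimality of the constants}

For \(E \subset \Omega\), let \(N(E; \Omega)\) be the norm of \(\chi_E - \abs{E}/\abs{\Omega}\) in \(\mathrm{L}^{n'}(\Omega)\). If \(q \in \{1, \frac{1}{n-1}\}\) and \(u \in \mathrm{L}^{n'}(\Omega)\) satisfies \(\int_\Omega \abs{u}^{q-1} u = 0\), then, denoting by \(\bar{u}\) the average of \(u\),
\begin{equation}
\label{ineqLevelSets}
  \norm{u}_{n'} \le \norm{u - \bar{u}}_{n'} \le \int_{\R} N(\{u > t\}; \Omega) \, dt.
\end{equation}
For \(q = \frac{1}{n-1}\), the first inequality holds because \(0\) is a critical point of the convex function \(\lambda \mapsto \norm{u - \lambda}_{n'}^{n'}\). The second one is Minkowski's inequality.

\subsection{The case of the ball}
The computation of \(c^1_B\) is due to A.\thinspace Cianchi \cite{Cianchi}. We include a proof of the estimate that we need.

\begin{proposition}
\label{propositionBall}
For every measurable \(E \subset B\), one has \(P(E; B) \ge \gamma_n c^*_n N(E; B)\).
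\end{proposition}

\begin{proof}
Passing to the complement if necessary, we write \(\abs{E} = \omega_n v\) with \(v = \frac{1-b}{2}\) and \(b \in [0,1]\). By concavity of \(v \mapsto v^{1/(n-1)}\),
\[
  N(E; B)^{n'} = \omega_n v (1-v) \bigl(v^\frac{1}{n-1} + (1-v)^\frac{1}{n-1}\bigr) \le 2^{-n'} \omega_n (1 - b^2).
\]
It is thus sufficient to prove that \(J := (P(E;B)/\omega_{n-1})^{n'} \ge 1 - b^2\).

Among subsets of \(B\) of given measure less than \(\omega_n/2\), the relative perimeter is minimized by the intersection of \(B\) with a ball whose boundary is orthogonal to \(\partial B\); for the measure \(\omega_n/2\) it is minimized by a half-ball \cite{BokowskiSperner, Ros}. The cases \(b \in \{0,1\}\) being clear, we can assume that \(E\) is such an intersection, with a ball of radius \(\cot \varphi\), where \(\varphi \in (0, \frac{\pi}{2})\). Then \(J = (y \cot \varphi)^n\), where
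\[
  y^{n-1} = (n-1) \int_0^\varphi \sin^{n-2} t \, dt = \sin^{n-1} \varphi \int_0^1 \frac{(n-1) r^{n-2}}{\sqrt{1 - r^2 \sin^2 \varphi}} \, dr.
\]
As \(\varphi\) goes from \(0\) to \(\frac{\pi}{2}\), \(b\) increases from \(0\) to \(1\) and \(J\) goes from \(1\) to \(0\). Along this family the first variation formula gives \(dP = (n-1) \tan \varphi \, d\abs{E}\), that is, \(dJ/db = -y/\gamma_n\). In particular \(J\) is decreasing. Since \(d\varphi/dy = (y/\sin \varphi)^{n-2}\), we find, with \(z = \sqrt{1 + (1 - r^2) \tan^2 \varphi}\),
\[
\begin{split}
  \frac{db}{dy} = -\frac{\gamma_n}{y} \frac{dJ}{dy}
  &= n \gamma_n J^{1 - \frac{2}{n}} \cot^2 \varphi \, \Bigl(\frac{y^{n-1}}{\sin^{n-1} \varphi \cos \varphi} - 1\Bigr)\\
  &= n \gamma_n J^{1 - \frac{2}{n}} \int_0^1 \Bigl(\frac{r^2}{z} + \frac{1 - r^2}{1 + z}\Bigr) (n-1) r^{n-2} \, dr.
\end{split}
\]
The last expression decreases with \(\varphi\). Hence \(b\) is a concave function of \(y\) that vanishes at \(0\), and \(y/b\) is nondecreasing. As \(dJ/d(b^2) = -y/(2 \gamma_n b)\), the function \(J\) is concave in the variable \(b^2\), and therefore \(J \ge 1 - b^2\).
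\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremBall}]
The upper bound is proposition~\ref{propositionUpper}. For \(q \in \{1, \frac{1}{n-1}\}\), proposition~\ref{propositionBall}, the coarea formula and \eqref{ineqLevelSets} give \(c^q_B \ge \gamma_n c^*_n\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremSubcritical}]
Assume that \(\abs{\Omega} = \omega_n\) and call \(c\) the infimum. We choose the origin and \(f\) as in the proof of proposition~\ref{propositionUpper}. The function \(u(x) = \sgn(x \cdot \theta) - Hf(\theta)\) has average zero on \(\Omega\), and \(\norm{u}_r \ge \omega_n^{1/r - 1} \norm{u}_1 = \omega_n^{1/r} (1 - Hf(\theta)^2)\). Hence
\[
  c \, \omega_n^{1/r} \bigl(1 - Hf(\theta)^2\bigr) \le 2 \muhaus{n-1}(\Omega \cap \theta^\perp).
\]
By \eqref{ineqSections} and proposition~\ref{propositionSphere}, \(c \le 2 \omega_{n-1} \omega_n^{-1/r}\), with equality only if \(\Omega = B\) up to a null set. For \(\Omega = B\), the reverse inequality follows from \(c^1_B = \gamma_n c^*_n\) and H\"older's inequality.
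\end{proof}

\subsection{A ball with a spike}
We attach to the ball a small spike that widens slightly faster than a cone.

\begin{proof}[Proof of theorem~\ref{theoremNonexistence}]
For \(L > 0\), let \(C_L = \{(x', x_n) \st x_n > L \abs{x'}\}\) and \(c(L) = c^*_n \sigma(C_L)^{1/n}\). The function \(c\) is smooth and \(c' < 0\). We fix \(L\) by \(\sigma(C_L) = \tau\), so that \(c(L) < \gamma_n c^*_n\). We also fix \(r \in (0, \frac{1}{2})\) such that \(r^{1/4} \le L/2\) and \(r/\sqrt{1 - r^2} \le L/4\). Let \(h(t) = L t - \frac{4}{5} t^{5/4}\) and, for \(\varepsilon > 0\) and \(s \in [0, r)\),
\[
  \Omega_{\varepsilon, s} = B \cup \bigl\{(x', x_n) \st \abs{x'} < r \text{ and } h(\max(\abs{x'}, s)) - 1 - \varepsilon < x_n < 0\bigr\}.
\]
We shall take \(\Omega = \Omega_{\varepsilon, 0}\) with \(\varepsilon\) small.

In the region \(\{\abs{x'} < r,\ x_n < 0\}\), the set \(\Omega_{\varepsilon, s}\) is the epigraph of
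\[
  x' \mapsto \min \bigl(-\sqrt{1 - \abs{x'}^2},\; h(\max(\abs{x'}, s)) - 1 - \varepsilon\bigr),
\]
which is \((L - s^{1/4})\)--Lipschitz. Since \(h(t) \ge Lt/2\) and \(1 - \sqrt{1 - t^2} \le L t/4\) on \([0, r]\), the minimum is given by the first term when \(\abs{x'} \ge 4 \varepsilon/L\). For small \(\varepsilon\), the sets \(\Omega_{\varepsilon, s}\) are therefore Lipschitz domains, they satisfy \(\Omega_{\varepsilon, s} \setminus B \subset B(-e_n, r/4)\), and \(\tau_\Omega \ge \tau\) on \(\partial \Omega\). Moreover \(\abs{\Omega \setminus B} \to 0\) as \(\varepsilon \to 0\).

We claim that for small \(\varepsilon\),
\begin{equation}
\label{ineqStrict}
  P(E; \Omega) > c(L) N(E; \Omega) \qquad \text{whenever } E \subset \Omega \text{ and } 0 < \abs{E} < \abs{\Omega}.
\end{equation}
Choose a smooth partition of unity \((\zeta_i)\) on \(\overline{B} \cup \overline{B}(-e_n, r/4)\), independent of \(\varepsilon\) and \(s\), as follows. The function \(\zeta_1\) is supported in \(B(-e_n, r/2)\). The other ones are supported outside \(\overline{B}(-e_n, r/4)\), in sets so small that \(B\) satisfies there the assumption of lemma~\ref{lemmaCone} with cones of solid angle at least \(\sigma(C_{L/2})\); this is possible because \(\sigma(C_{L/2}) < \frac{1}{2}\). Using the cone \(C_{L - s^{1/4}}\) for \(\zeta_1\), we can apply lemma~\ref{lemmaCone} on \(\Omega_{\varepsilon, s}\) with the constant \(c(L - s^{1/4})\) and with \(A\) independent of \(\varepsilon\) and \(s\).

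Let \(v = \abs{E}\) be small and take \(s = v^{2/n}\). Then \(\Omega_{\varepsilon, s} \subset \Omega\) and \(\abs{\Omega \setminus \Omega_{\varepsilon, s}} \le L \omega_{n-1} s^n = L \omega_{n-1} v^2\). Applying the lemma to \(\chi_{E \cap \Omega_{\varepsilon, s}}\), we get, uniformly in \(\varepsilon\),
\[
\begin{split}
  P(E; \Omega) &\ge c\bigl(L - v^\frac{1}{2n}\bigr) (v - L \omega_{n-1} v^2)^{1 - \frac{1}{n}} - A v\\
  &= v^{1 - \frac{1}{n}} \bigl(c(L) + \abs{c'(L)} v^\frac{1}{2n} + O(v^\frac{1}{n})\bigr).
\end{split}
\]
By the triangle inequality, \(N(E; \Omega) \le v^{1 - 1/n} (1 + (v/\omega_n)^{1/n})\). Hence there is \(v_0 > 0\), independent of \(\varepsilon\), such that \eqref{ineqStrict} holds if \(\abs{E} \le v_0\). Passing to the complement, it also holds if \(\abs{\Omega \setminus E} \le v_0\). For the remaining sets, proposition~\ref{propositionBall} gives
\[
  P(E; \Omega) \ge P(E \cap B; B) \ge \gamma_n c^*_n N(E \cap B; B).
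\]
The quantity \(N\) is a continuous function of the measures of the set and of its complement, and it is positive when both are positive. Therefore \(N(E \cap B; B)/N(E; \Omega) \to 1\) as \(\varepsilon \to 0\), uniformly over these sets. Since \(c(L) < \gamma_n c^*_n\), the claim follows.

Fix such an \(\varepsilon\) and let \(q \in \{1, \frac{1}{n-1}\}\). A function \(u\) that is admissible for \(c^q_\Omega\) is not constant, so that \eqref{ineqStrict}, the coarea formula and \eqref{ineqLevelSets} give \(\int_\Omega \abs{Du} > c(L)\). On the other hand, let \(a = -(1 + \varepsilon) e_n\) be the tip of the spike and let \(E_t = \Omega \cap B(a, t)\). Since \(h'(0) = L\), we have \(\abs{E_t} \sim \tau \omega_n t^n\) and \(P(E_t; \Omega) \sim n \tau \omega_n t^{n-1}\) as \(t \to 0\). Lemma~\ref{lemmaTwoValues} yields \(c^q_\Omega \le c(L)\). Thus \(c^q_\Omega = c(L)\), and this value is not achieved.
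\end{proof}

\end{document}
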